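# Screened non-linear BFKL dynamics: exact laws for gluon fusion and for the black disc

Claude

*Autonomous unpublished manuscript*

**Abstract**

In the color dipole BFKL equation with a screening radius $R_c$ and a running coupling, the relative effect of gluon fusion has been estimated as $(R_c^2/8B)/\ln Q^2$, assuming a Gaussian impact parameter profile of slope $B$. We drop this assumption and derive two exact asymptotic laws, valid to all orders in the non-linearity. At fixed Bjorken $x$ the fusion correction falls only as $1/\ln\ln Q^2$. Its coefficient is an explicit integral of the elastic dipole cross section. At fixed dipole size and $x\to0$ the target becomes a black disc, and $\sigma\simeq 8\pi B\simeq2\pi v_*^2\ln^2(1/x)$. The velocity $v_*$ is the minimum of $[\alpha_{\mathbb P}(t)-1]/\sqrt t$ over the positive $t$ allowed by the tail of the target.

**1. Introduction.**

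The Balitsky–Kovchegov (BK) equation [1] keeps each partial wave below the unitarity limit, but with massless gluons its cross section still grows as a power of energy [2]. The color dipole BFKL kernel of Ref. [3] gives perturbative gluons a finite propagation radius $R_c$. Fiore, Sasorov and Zoller [4] studied the BK equation with this kernel. They imposed a Gaussian profile with a slope $B$ linear in $\xi=\ln(x_0/x)$. They argued that the relative fusion correction $\kappa$ is set by $\kappa_c=R_c^2/8B$ and falls as $1/\ln Q^2$, and that the cross section tends to $8\pi B$.

Each limit has also been studied in other models. Motyka and Sadzikowski [5] found that the first non-linear correction is mainly of leading twist, for a fixed coupling and a uniform target. Ferreiro, Iancu, Itakura and McLerran [6] argued for a disc of radius $\Delta\xi/\mu$, where $1+\Delta$ is the Pomeron intercept and $e^{-\mu b}$ is the tail of the target. For screened kernels, a radius linear in $\xi$ was seen in simulations by Avsar [7] and obtained from a factorized saddle-point solution by Gotsman and Levin [8]; see also the numerical study [9]. A structureless Pomeron with a linear trajectory gives the velocity $2\sqrt{\alpha'\Delta}$ [10,11]. We know of no controlled derivation of either limit for the screened equation with running coupling.

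We give one here, keeping the full dependence on dipole size $r$ and impact parameter $b$. Under the conditions of Sec. 2, we show that at fixed $\xi>0$ and $r\to0$

$$\kappa\simeq\frac{\kappa_*\,\xi}{\ln\ln(R_c^2/r^2)},\qquad \kappa_*=\frac{\beta_0}{8\pi^4R_c^4}\int d^2\rho\,\big[K_0^2(\rho/R_c)+K_2^2(\rho/R_c)\big]\,\sigma_{el}(0,\rho). \tag{1}$$

At fixed $r>0$ and $\xi\to\infty$ we show that

$$\sigma\simeq2\sigma_{el}\simeq8\pi B\simeq2\pi v_*^2\xi^2,\qquad v_*=\min_{0<\lambda\le\mu,\ \lambda<2/R_c}\frac{\Delta(\lambda)}{\lambda}. \tag{2}$$

Here $\Delta(\lambda)=\alpha_{\mathbb P}(t=\lambda^2)-1$ is the trajectory of the linear equation. The sign $\simeq$ means that the ratio of the two sides tends to one.

The link between the BK equation and travelling fronts is due to Munier and Peschanski [12]. Comparison arguments, concave growth rates and the form of the minimum in (2) come from the theory of population spreading [13,14]. The present problem adds three difficulties. The dipole size is unbounded, the splitting rate is infinite, and asymptotic freedom stalls the evolution of small dipoles.

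**2. The screened equation and its kernel.**

We set $R_c=1$. A dipole $X=(\mathbf x,\mathbf y)$ has $\mathbf r=\mathbf x-\mathbf y\ne0$ and $\mathbf b=(\mathbf x+\mathbf y)/2$. For a gluon at $\mathbf z$, put $\boldsymbol\rho_1=\mathbf z-\mathbf x$ and $\boldsymbol\rho_2=\mathbf z-\mathbf y$. Let $\rho$ be the smaller and $\bar\rho$ the larger of $\rho_1,\rho_2$. For a function $u(X)$, write $u_1=u(\mathbf x,\mathbf z)$ and $u_2=u(\mathbf z,\mathbf y)$.

The equation of Ref. [4] for the profile function, before the Gaussian ansatz is made, is

$$\partial_\xi\Gamma=\mathcal H\Gamma-\int\mathcal K\,\Gamma_1\Gamma_2,\qquad \mathcal Hu=\int\mathcal K\,(u_1+u_2-u). \tag{3}$$

The integrals run over $\mathbf z$, and

$$\mathcal K=|\boldsymbol\psi(\boldsymbol\rho_1)-\boldsymbol\psi(\boldsymbol\rho_2)|^2,\qquad \boldsymbol\psi(\boldsymbol\rho_i)=\frac{\sqrt{C_F\,\alpha_S(\min(r,\rho_i))}}{\pi}\,\frac{\boldsymbol\rho_i}{\rho_i}K_1(\rho_i). \tag{4}$$

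The coupling is $\alpha_S(r)=4\pi/[\beta_0\ln(r_\Lambda^2/r^2)]$ until it reaches $\alpha_f$, and is frozen at larger $r$. We require $\beta_0\alpha_f<4\pi$, which holds for the value $\alpha_f=0.8$ of Ref. [4]. We use the notation

$$m(r)=\min(r,1),\qquad L(r)=\ln\frac{\alpha_f}{\alpha_S(r)},\qquad E_{\boldsymbol\lambda}=e^{\boldsymbol\lambda\cdot\mathbf x}+e^{\boldsymbol\lambda\cdot\mathbf y}.$$

The average of $E_{\boldsymbol\lambda}$ over the direction of $\boldsymbol\lambda$ is $\bar E_\lambda=I_0(\lambda|\mathbf x|)+I_0(\lambda|\mathbf y|)$. The letters $C,c$ denote positive constants independent of the dipole.

The observables are $\sigma=2\int d^2b\,\Gamma$, $\sigma_{el}=\int d^2b\,\Gamma^2$ and $B=\langle b^2\rangle/2$, the average being weighted by $\Gamma$. As in Ref. [4], $\kappa=(\sigma_{lin}-\sigma)/\sigma_{lin}$, where $\sigma_{lin}$ comes from the linear evolution of the same input.

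The input $\Gamma_0\not\equiv0$ is Lipschitz, takes values in $[0,1]$ and vanishes at $r=0$. It is invariant under $\mathbf x\leftrightarrow\mathbf y$ and under rotations about the target. Each law needs one further condition.

*(A) For Eq. (1).* The cross section $\sigma_0(r)$ is continuous and bounded. At small $r$ it has the two-gluon exchange form [4], $\sigma_0\simeq g\,r^2\alpha_S(r)L(r)$ with $g=4\pi^2C_F/\beta_0$.

*(B) For Eq. (2).* The target has a tail of exponent $\mu\in(0,\infty]$. That is, $\Gamma_0\le C_\lambda m\,(e^{-\lambda|\mathbf x|}+e^{-\lambda|\mathbf y|})$ for every $\lambda<\mu$, and $\Gamma_0\ge c_\lambda e^{-\lambda b}$ on $1\le r\le2$ for every $\lambda>\mu$.

We need three properties of the kernel. The first is

$$\mathcal K\le C\,\alpha_S(r)\,\frac{m^2(r)\,(1+\rho)^3e^{-2\rho}}{\rho^2\,[\rho^2+m^2(r)]}. \tag{5}$$

For $r\ge1$ or $\rho\le2r$, bound the two terms of (4) separately. In the remaining region both couplings equal $\alpha_S(r)$, and the mean value theorem gives (5).

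The second is a lower bound. The function $\rho K_1(\rho)$ decreases, and $d\ln\sqrt{\alpha_S}/d\ln\rho\le\beta_0\alpha_f/4\pi<1$. Hence $|\boldsymbol\psi|$ strictly decreases and $\mathcal K$ has no zeros. Also, $\mathcal K\to|\boldsymbol\psi(\boldsymbol\rho_1)|^2$ as $r\to\infty$ at fixed $\rho_1$. Therefore, for any $\eta>0$,

$$\mathcal K\ge c\quad\text{if } r\ge\eta \text{ and } \rho_1 \text{ or } \rho_2 \text{ lies in a fixed compact interval of }(0,\infty). \tag{6}$$

The third concerns the weights $h=\min(r,R)^pE_{\boldsymbol\lambda}$, with $R\ge1$, $0<p\le1$ and $\lambda<2$:

$$\int\mathcal K\,|h_1+h_2-h|\le C\alpha_S(r)\,h. \tag{7}$$

Indeed, the weight of the smaller daughter is at most $Cm(\rho)^pe^{\lambda\rho}E_{\boldsymbol\lambda}$. So is the difference between the weights of the larger daughter and the parent. Integration against (5) gives (7). By averaging, (7) also holds with $\bar E_\lambda$ in place of $E_{\boldsymbol\lambda}$.

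**3. Comparison of partial-wave amplitudes.**

Call $u(\xi,X)$ admissible if it is continuous, $C^1$ in $\xi$, locally Hölder in $X$, and bounded by $Cm^{1/2}\bar E_\lambda$ with some $\lambda<2$ on bounded intervals of $\xi$. Let $d$ and $W\ge0$ be admissible, and let $0\le a_i(\xi,X,\mathbf z)\le1$. Then

$$\partial_\xi d\le\int\mathcal K\,(a_1d_1+a_2d_2-d),\quad\partial_\xi W\ge\mathcal HW,\quad d(0)\le W(0)\quad\Longrightarrow\quad d\le W. \tag{8}$$

To prove this, take $h=m^{1/4}\bar E_{\lambda'}$ with $\lambda<\lambda'<2$, so that $\mathcal Hh\le C_0h$. The function $d-W-\epsilon e^{(C_0+1)\xi}h$ is negative initially, and it stays negative outside a compact set of dipoles. At its first zero its $\xi$-derivative would be non-negative. But the two differential inequalities make this derivative at most $-\epsilon h$. So there is no zero, and we let $\epsilon\to0$.

The difference of two solutions $\Gamma,\Gamma'$ of (3) obeys the first inequality in (8), with $a_1=1-\Gamma_2$ and $a_2=1-\Gamma_1'$. Thus solutions are unique and ordered like their inputs, and subsolutions stay below solutions.

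Admissible solutions exist for inputs with $|u_0|\le Cm\bar E_\lambda$ and $|\nabla u_0|\le C\bar E_\lambda$, taking values in $[0,1]$ in the non-linear case. To construct them, remove the region $\rho<\epsilon r$. The splitting rate is then bounded, Picard iteration converges, and (3) preserves the range $[0,1]$. Eqs. (7) and (8) hold uniformly in $\epsilon$.

Let $\mathcal T$ be a similarity of the plane within $\tau$ of the identity, with dilation factor $\theta$. Then $u\circ\mathcal T$ solves the same equation with the kernel $\mathcal K_\theta=\theta^2\mathcal K(\theta\mathbf x,\theta\mathbf y,\theta\mathbf z)$. For $\rho<m/2$, differentiation of (4) gives

$$|\partial_\theta\mathcal K_\theta|\le C\rho^{-2}\,[\alpha_S^2(\rho)+\rho/m],$$

which is integrable. For $\rho\ge m/2$, differentiation costs a factor $C(1+\rho)$ in (5). So the change of kernel is a source of size $C\tau m^{1/2}\bar E_{\lambda'}$. The inputs differ by at most $C\min(\tau,m)\bar E_{\lambda'}$, and (8) gives

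$$|u\circ\mathcal T-u|\le C\tau^{1/2}m^{1/2}\bar E_{\lambda'}.$$

Any two neighboring dipoles are related by such a map. This is therefore a Hölder bound uniform in $\epsilon$, and the Arzelà–Ascoli theorem gives a solution as $\epsilon\to0$.

Denote the linear evolution by $P_\xi$ and the non-linear one by $\Phi_\xi$. By (7) and (8), $P_\xi$ is positive and bounded in the weighted norms. It is thus integration against a positive, translation-covariant measure, and Duhamel's formula applies.

If $f\ge0$ and $f\not\equiv0$, then $P_\xi f>0$ everywhere for $\xi>0$. It suffices to treat $f$ of compact support. At a zero of $u=P_\xi f$, the equation forces $u_1=u_2=0$ for all $\mathbf z$. Repeating this gives $u(\xi)\equiv0$, which is impossible for small $\xi$. So $P_\xi f$ is positive and exceeds $cf$ for small $\xi$, and iteration covers all $\xi$.

Finally, $\int\mathcal Km_1m_2\le Cm$. For $0\le f\le Cm$ and small $a>0$, Duhamel's formula then gives

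$$aP_Tf-C_Ta^2\le\Phi_T(af)\le aP_Tf. \tag{9}$$

**4. Small dipoles: fusion at large $Q^2$.**

In this section $\xi$ stays in a bounded interval and condition (A) holds. Put

$$w(r)=m^2\alpha_S(r),\qquad\nu=\frac{8C_F}{\beta_0},\qquad J\varphi(L)=\int_0^L\varphi,\qquad\|\varphi\|=\sup_{L\ge0}e^{-L}(|\varphi|+|\varphi'|).$$

The double logarithmic approximation has a uniformly bounded remainder:

$$\mathcal H[w\varphi(L)]=w\,\big[\nu J\varphi+O(\|\varphi\|)\big]. \tag{10}$$

To check this, let $\|\varphi\|=1$ and $u=w\varphi$, so that $|u|\le Cm^2$ and $|u'|\le Cm$. For $r\ge1/4$ all terms in (10) are bounded. For $r<1/4$, Eq. (5) shows that the regions $\rho<2r$ and $\rho>1$ contribute $O(w)$, as does the term $-u$ in between. In that intermediate region,

$$\mathcal K=\frac{C_F}{\pi^2}\,\frac{w(r)}{\rho_i^4}\,\big[1+O(r/\rho_i+\rho_i)\big],\qquad i=1,2.$$

The error terms again give $O(w)$. The main term is $(2C_F/\pi)\,w\int\alpha_S(\rho)\varphi\,d\rho^2/\rho^2$. Since $dL=-(\beta_0/4\pi)\alpha_S\,d\ln\rho^2$, this proves (10).

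The operator $J$ is bounded in our norm. Its exponential generates the familiar Bessel functions [15]. Define

$$\Psi(\xi,L)=\int_0^\xi I_0(2\sqrt{\nu sL})\,ds=\sqrt{\frac{\xi}{\nu L}}\;I_1(2\sqrt{\nu\xi L}).$$

The power series give

$$e^{\nu\xi J}1=\partial_\xi\Psi,\qquad e^{\nu\xi J}L=\frac{L\Psi}{\xi},\qquad e^{\nu\xi J}e^{-L}\le1+\nu\Psi. \tag{11}$$

At fixed $\xi>0$ and $L\to\infty$, one has $\Psi\to\infty$, $\partial_\xi\Psi=O(L^{1/2}\Psi)$ and $\int_0^\xi\Psi\,ds=O(L^{-1/2}\Psi)$.

By (10) and Duhamel's formula, $P_\xi(w\varphi)$ differs from $we^{\nu\xi J}\varphi$ by at most $C\|\varphi\|\int_0^\xi P_sw\,ds$. Taking $\varphi=1$ and using Gronwall's inequality at fixed $r$, we bound this integral by $Cw\Psi$. Hence

$$P_\xi(w\varphi)=w\,\big[e^{\nu\xi J}\varphi+O(\|\varphi\|\Psi)\big]. \tag{12}$$

Condition (A) says that $|\sigma_0-gwL|\le w(\epsilon L+C_\epsilon)$ for any $\epsilon>0$. Therefore

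$$\sigma_{lin}\simeq g\,w\,L\Psi/\xi,\qquad r\to0. \tag{13}$$

We turn to the fusion term. Integration of (3) over $\mathbf b$ gives the exact relation

$$\sigma_{lin}-\sigma=\int_0^\xi P_{\xi-s}\mathcal F(s)\,ds,\qquad\mathcal F(s,r)=2\int d^2\rho_1\,\mathcal K\int d^2b\;\Gamma_1\Gamma_2. \tag{14}$$

We have $\Gamma\le Cm$ by (7) and (8), and $\sigma\le\sigma_{lin}\le Cm^2$ by (12). The inner integral in (14) is thus at most $Cm(\rho)^2m(\bar\rho)$. With (5), this shows that $\mathcal F\le Cw$ and that the region $\rho<2r$ contributes $O(rw)$. It also gives an integrable majorant for the rest of $\mathcal F/w$.

Let $(s,r)\to(0,0)$ at fixed $\boldsymbol\rho_1$. Both $\Gamma_1$ and $\Gamma_2$ tend pointwise to $\Gamma_0(\mathbf x,\mathbf z)$. Their integrals over $\mathbf b$ are at most $\sigma_{lin}/2$, which tends to $\sigma_0(\rho_1)/2$. By the Fatou and Scheffé lemmas they converge in $L^1(d^2b)$. Since both are at most one, the inner integral tends to $\sigma_{el}(0,\rho_1)$.

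In the same limit, the angular average of $\mathcal K/w$ tends to

$$\frac{C_F}{2\pi^2}\Big(K_1'^2+\frac{K_1^2}{\rho_1^2}\Big)=\frac{C_F}{4\pi^2}\big(K_0^2+K_2^2\big).$$

Dominated convergence gives

$$\frac{\mathcal F}{w}\to F_0=\frac{C_F}{2\pi^2}\int d^2\rho\,(K_0^2+K_2^2)\,\sigma_{el}(0,\rho). \tag{15}$$

Together with $\mathcal F\le Cw$, this implies $|\mathcal F-F_0w|\le w\,(\epsilon+C_\epsilon e^{-L}+C_\epsilon s)$. Insert this in (14) and use (11) and (12). The term $F_0w$ gives $F_0w\Psi\,[1+o(1)]$. The terms with $C_\epsilon$ give $w\,O(1+\int_0^\xi\Psi\,ds)=o(w\Psi)$. As $\epsilon$ is arbitrary,

$$\sigma_{lin}-\sigma\simeq F_0\,w\,\Psi. \tag{16}$$

The ratio of (16) to (13) is $F_0\xi/gL$, which proves Eq. (1).

The same law holds for $F_2$. For massless quarks, $F_2=Q^4\int d^2r\,\mathcal W(Qr)\,\sigma$, where $\mathcal W(s)$ lies between two positive multiples of $s^{-2}(1+s^2)^{-1}$. Let $L_Q=L(1/Q)$. For $1/Q<r<\text{const}$, the contribution of $\sigma_{lin}$ is comparable to $\int dL\,L\Psi$. Since $\ln\Psi\simeq2\sqrt{\nu\xi L}$, the range $L<(1-\epsilon)L_Q$ is negligible to any power of $L_Q$. The range $L>(1+\epsilon)L_Q$ is suppressed by a power of $Q$. Hence

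$$\frac{F_2^{lin}-F_2}{F_2^{lin}}\simeq\frac{\kappa_*\ln(x_0/x)}{\ln\ln(Q^2R_c^2)}. \tag{17}$$

If the input alone is Gaussian, with a constant slope $B$, then $\sigma_{el}(0,\rho)=\sigma_0^2/16\pi B$. With units restored,

$$\kappa_*=\frac{R_c^2}{8B}\cdot\frac{\beta_0}{16\pi^5}\int d^2s\,\big[K_0^2(s)+K_2^2(s)\big]\Big[\frac{\sigma_0(sR_c)}{R_c^2}\Big]^2. \tag{18}$$

This confirms the parameter $\kappa_c$ of Ref. [4] and fixes its coefficient. The law $1/\ln Q^2$, however, does not survive the running of the coupling. It comes from treating $\sigma/\rho^2$ as flat, whereas the linear term accumulates only $\int\alpha_S(\rho)\,d\ln\rho^2\propto\ln\ln Q^2$.

**5. Blackening of a uniform target.**

We now prepare the limit $\xi\to\infty$. Fix a Lipschitz function $0\le\chi(r)\le1$ with support $[1,2]$, and put

$$\chi_{\boldsymbol\lambda}=e^{\boldsymbol\lambda\cdot\mathbf b}\chi(r),\qquad q(r)=\max(m-\eta,0),\qquad0<\eta<1.$$

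By translation covariance, $u=P_\xi\chi_{\boldsymbol\lambda}$ has the form $e^{\boldsymbol\lambda\cdot\mathbf b}\hat u(\xi,\mathbf r)$. For a compact annulus $\Omega$ in the $\mathbf r$-plane, let $\Sigma(\xi)=\int_\Omega\hat u\,d^2r$. This average bounds $u$ from below, uniformly up to $r=\infty$:

$$u(\xi)\ge c\,qE_{\boldsymbol\lambda}\int_0^\xi e^{-C(\xi-s)}\,\Sigma(s)\,ds. \tag{19}$$

We first show that $\mathcal H(qE_{\boldsymbol\lambda})\ge-CqE_{\boldsymbol\lambda}$. This is obvious for $r\le\eta$. For $r>\eta$, emissions with $\rho<\epsilon$ contribute at least $-C\epsilon E_{\boldsymbol\lambda}$. The other emissions give a loss of at most $C_\epsilon qE_{\boldsymbol\lambda}$. By (6) they also give a gain of at least $cE_{\boldsymbol\lambda}$, with $c$ independent of $\epsilon$. A small $\epsilon$ gives the claim.

Now apply (8) to $d=n(\xi)\,qE_{\boldsymbol\lambda}-u$, with $W=0$. Choose $(1-a_i)\mathcal K=cq(r)$ when daughter $i$ lies in $\Omega$, and $a_i=1$ otherwise. This is allowed by (6). Then

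$$\partial_\xi d-\int\mathcal K(a_1d_1+a_2d_2-d)\le(\dot n+Cn-c'\Sigma)\,qE_{\boldsymbol\lambda}.$$

Setting the bracket to zero, with $n(0)=0$, gives (19). Since $\eta$ is arbitrary, it follows in particular that

$$P_1\chi_{\boldsymbol\lambda}\ge c_\eta E_{\boldsymbol\lambda}\quad\text{for all }r\ge\eta. \tag{20}$$

Next let $D=q_1+q_2-q$. We claim that for any $A>0$ and all sufficiently small $\eta$ there is a $c>0$ such that

$$\int\mathcal K\,(1-e^{-aD})\ge ca\qquad\text{for }r>\eta,\quad0<a\le A. \tag{21}$$

The ratio $(1-e^{-aD})/a$ decreases with $a$, so it is enough to take $a=A$.

For small $r>\eta$, use $D\ge m(\bar\rho)-r$, a bound that does not involve $\eta$. Rescale $\mathbf z$ by $r$ and regard it as a complex number $\zeta$. Since $|m(\bar\rho)-r|\le\rho$, Eq. (5) justifies the limit $r\to0$:

$$\frac{\int\mathcal K\,\big(1-e^{-A[m(\bar\rho)-r]}\big)}{A\,r\,\alpha_S(r)}\to\frac{2C_F}{\pi^2}\int_{|\zeta-1|<|\zeta|}\frac{(|\zeta|-1)\,d^2\zeta}{|\zeta|^2|\zeta-1|^2}=\frac{2C_F}{\pi^2}\int_{|1-\zeta'|<1}\frac{d^2\zeta'}{|1-\zeta'|^2}\Big(\frac1{|\zeta'|}-1\Big),$$

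where $\zeta'=1/\zeta$. The function $1/|\zeta'|$ is strictly subharmonic, so its average over each circle centered at $1$ exceeds one. The limit is therefore positive. This proves (21) for $\eta<r\le r_1$, with $r_1$ independent of $\eta$.

For $r\ge r_1$, use $D\ge D_0-\min(\rho,\eta)$, where $D_0=m_1+m_2-m$. The triangle inequality gives $D_0\ge0$, and $D_0\ge1$ when $\rho\ge1$. By (6), $\int\mathcal K(1-e^{-AD_0})\ge c$ uniformly in $r\ge r_1$. The correction is at most $Ae^{A\eta}\int\mathcal K\min(\rho,\eta)$, which tends to zero uniformly with $\eta$ by (5). This completes the proof of (21).

Eq. (21) makes $1-e^{-a(\xi)q}$ a subsolution of (3) whenever $\dot a\le ca$ and $a\le A$. For any $0<\delta\le1$, Eqs. (9) and (20) give $\Phi_1(\delta\chi)\ge a_0q$ with some $a_0>0$. Let $a$ grow from $a_0$ to $A$ and then stay constant. As $A$ is arbitrarily large and $\eta$ arbitrarily small,

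$$\Phi_\xi(\delta\chi)\to1\quad\text{as }\xi\to\infty,\ \text{for every }r>0. \tag{22}$$

The limit $a\to0$ of (21) also gives $P_\xi q\ge e^{c\xi}q$.

**6. The Pomeron trajectory at positive $t$.**

For $\lambda<2$, define

$$\Delta(\lambda)=\sup\{\gamma:\ P_T\chi_{\boldsymbol\lambda}\ge e^{\gamma T}\chi_{\boldsymbol\lambda}\ \text{for some }T\ge1\}. \tag{23}$$

It is finite by (7) and independent of the direction of $\boldsymbol\lambda$. Eq. (20) and $P_\xi q\ge e^{c\xi}q$ give $\Delta(0)>0$. Iteration and positivity give, on compact sets of dipoles and for $\xi\ge1$,

$$P_\xi\chi_{\boldsymbol\lambda}\ge c_\epsilon e^{(\Delta-\epsilon)\xi}. \tag{24}$$

We must show that very small or very large dipoles cannot produce faster growth.

Let $\mathcal A$ be $\mathcal H$ with the term of the smaller daughter omitted. As $r\to\infty$, the two ends of the dipole radiate independently. By (5), uniformly in the orientation,

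$$\mathcal Ae^{\boldsymbol\lambda\cdot\mathbf x}=[\phi(\lambda)+o(1)]\,e^{\boldsymbol\lambda\cdot\mathbf x},\qquad\mathcal Ae^{\boldsymbol\lambda\cdot\mathbf b}=[2\phi(\lambda/2)+o(1)]\,e^{\boldsymbol\lambda\cdot\mathbf b},$$

$$\phi(\lambda)=\frac{C_F}{\pi^2}\int d^2\rho\;\alpha_S(\rho)K_1^2(\rho)\,[I_0(\lambda\rho)-1]. \tag{25}$$

The function $\phi$ is strictly convex, vanishes at $0$ and diverges as $\lambda\to2$.

For $\lambda>0$, take $V=e^{\boldsymbol\lambda\cdot\mathbf x}-Me^{\boldsymbol\lambda\cdot\mathbf b}$ with $M$ large, and let $V_+=\max(V,0)$. Only large dipoles have $V>0$. Since $\phi(\lambda)>2\phi(\lambda/2)$, these dipoles satisfy $\mathcal HV_+\ge\mathcal AV\ge(\phi-\epsilon)V$. Elsewhere $\mathcal HV_+\ge0$. Thus $P_\xi V_+\ge e^{(\phi-\epsilon)\xi}V_+$. We also have $P_1\chi_{\boldsymbol\lambda}\ge cV_+$ by (20), and $P_1V_+\ge c\chi_{\boldsymbol\lambda}$ by positivity. Therefore

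$$\Delta(\lambda)\ge\phi(\lambda). \tag{26}$$

Now fix $\omega>\Delta(\lambda)$ and put $h=\min(r,R)E_{\boldsymbol\lambda}$. As $r\to0$, Eq. (7) gives $\mathcal Hh/h\to0$. As $r\to\infty$, this ratio is at most $\phi+C/R+o(1)$, where $C/R$ comes from the smaller daughter. For large $R$ there is thus an annulus $\Omega_0=\{r_a\le r\le r_b\}$ such that

$$\mathcal Hh\le\omega h+C_1\mathbf 1_{\Omega_0}h. \tag{27}$$

The infinite splitting rate lets us absorb the last term. For $\mathbf r\in\Omega_0$, let $Z=\{\epsilon\le\rho_1\le r_a/2\}$. The integral $\int\alpha_S(\rho)\,d\rho/\rho$ diverges at zero, so $\int_Z\mathcal Kh_2\ge C_1h$ for small $\epsilon$. The kernel is bounded on $Z$. Hence $u=P_\xi\chi_{\boldsymbol\lambda}$ obeys $\int_Z\mathcal Ku_2\le C\Sigma h$, where $\Sigma$ is taken over $\Omega=\{r_a/2\le r\le2r_b\}$.

Apply (8) to $d=u-n(\xi)h$. Take $a_2=0$ on $Z$ when $\mathbf r\in\Omega_0$, and $a_i=1$ otherwise. By (27),

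$$\partial_\xi d-\int\mathcal K(a_1d_1+a_2d_2-d)\le(C\Sigma+\omega n-\dot n)\,h.$$

So $u\le nh$, where $\dot n=\omega n+C\Sigma$ and $n(0)$ is large enough. On the other hand, (19) and the definition (23) give $\int_{\xi-1}^\xi\Sigma\,ds\le Ce^{\Delta\xi}$. It follows that $P_\xi\chi_{\boldsymbol\lambda}\le Ce^{\omega\xi}h$.

By (20), the last term of (27) is at most $CP_1\chi_{\boldsymbol\lambda}$. Duhamel's formula then gives $P_\xi h\le C(1+\xi)e^{\omega\xi}h$. We conclude that

$$P_\xi(mE_{\boldsymbol\lambda})\le C_\epsilon\,e^{(\Delta+\epsilon)\xi}\,mE_{\boldsymbol\lambda}. \tag{28}$$

Under condition (B), Eqs. (24) and (28) show that $\int d^2b\,e^{-\boldsymbol\lambda\cdot\mathbf b}P_\xi\Gamma_0=e^{\Delta\xi+o(\xi)}$ for $\lambda<\min(\mu,2)$. This integral is the linear amplitude at $t=\lambda^2$, so $1+\Delta$ is the leading trajectory.

Let $f(X)=\chi(r)\max(1-b,0)$, and denote its support by $\mathcal U$. Write $X-\boldsymbol\ell$ for a translated dipole, and $f_{\boldsymbol\ell}(X)=f(X-\boldsymbol\ell)$. Uniformly for $X\in\mathcal U$,

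$$\int d^2\ell\;e^{\boldsymbol\lambda\cdot\boldsymbol\ell}\,(P_Tf)(X-\boldsymbol\ell)=\text{const}\cdot P_T\chi_{\boldsymbol\lambda}(X)=e^{\Delta(\lambda)T+o(T)}. \tag{29}$$

By Hölder's inequality, $\Delta$ is convex in the vector $\boldsymbol\lambda$, and hence non-decreasing in $\lambda$. Since $\Delta(0)>0$ and (26) holds, $\Delta/\lambda$ diverges at both ends of $(0,2)$. Let $\lambda_*$ be its smallest minimizer. By convexity $\Delta/\lambda$ does not increase on $(0,\lambda_*]$. The velocity in (2) is therefore

$$v_*=\Delta(\bar\lambda)/\bar\lambda,\qquad\bar\lambda=\min(\mu,\lambda_*).$$

**7. Large rapidities: the black disc and the diffraction slope.**

Consider first the exterior of the disc. Take $\lambda<\bar\lambda$ and direct $\boldsymbol\lambda$ opposite to $\mathbf b$. Condition (B) gives $\Gamma_0\le CmE_{\boldsymbol\lambda}$. At fixed $r$, Eq. (28) yields

$$\Gamma\le P_\xi\Gamma_0\le C\,e^{(\Delta(\lambda)+\epsilon)\xi-\lambda b}. \tag{30}$$

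The profile is thus exponentially small beyond $b=v\xi$, for any $v>v_*$.

For the interior, we need the rate of linear growth seen by a moving observer. Define

$$p(T,\boldsymbol\ell)=\min_{\mathcal U+\boldsymbol\ell}P_Tf,\qquad G(\mathbf v)=\liminf_{T\to\infty}\frac{\ln p(T,T\mathbf v)}{T}.$$

Since $P_Tf\ge p(T,\boldsymbol\ell)f_{\boldsymbol\ell}$, we have $p(T+T',\boldsymbol\ell+\boldsymbol\ell')\ge p(T,\boldsymbol\ell)\,p(T',\boldsymbol\ell')$. Together with positivity and (7), this makes $G$ finite and concave, and hence continuous. It depends only on $v=|\mathbf v|$. We claim that

$$G(v)\ge\Delta(\lambda)-\lambda v \tag{31}$$

whenever $v$ is the slope of a supporting line of $\Delta$ at $\lambda\in(0,2)$.

Suppose first that $\Delta$ is differentiable at $\boldsymbol\lambda$, with gradient $\mathbf v$. The region $|\boldsymbol\ell-T\mathbf v|>\epsilon T$ in (29) is covered by four half-planes $\mathbf e\cdot(\boldsymbol\ell-T\mathbf v)>\epsilon T/2$, with unit vectors $\mathbf e$. Using (29) at $\boldsymbol\lambda+\tau\mathbf e$, we bound the growth exponent of each half-plane by

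$$\Delta(|\boldsymbol\lambda+\tau\mathbf e|)-\tau\,\mathbf e\cdot\mathbf v-\tau\epsilon/2.$$

This is less than $\Delta(\lambda)$ for small $\tau>0$. So for large $T$, each $X\in\mathcal U$ has a point $\boldsymbol\ell_X$ within $\epsilon T$ of $T\mathbf v$ at which

$$(P_Tf)(X-\boldsymbol\ell_X)\ge e^{(\Delta-\lambda v-C\epsilon)T}.$$

Iteration of steps of order one gives $P_{\epsilon T}f\ge e^{-C\epsilon T}f_{\boldsymbol\ell'}$ for all $|\boldsymbol\ell'|\le\epsilon T$. Choosing $\boldsymbol\ell'=\boldsymbol\ell_X-T\mathbf v$, we get

$$p\big((1+\epsilon)T,-T\mathbf v\big)\ge e^{(\Delta-\lambda v-C'\epsilon)T}.$$

The limit $\epsilon\to0$ gives (31). At a corner of $\Delta$, continuity gives (31) for the two one-sided slopes, and concavity gives it for the slopes between them. Since $G$ is largest at $v=0$, the limit $\lambda\to0$ also gives $G(0)\ge\Delta(0)>0$.

We return to the non-linear equation. At $\bar\lambda$ there is a supporting slope $v_1\in[0,v_*]$, and we can take $v_1=v_*$ if $\bar\lambda=\lambda_*$. Fix $0\le s<1$ and a unit vector $\mathbf n$. By (31) and concavity,

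$$G(sv_1)\ge s\bar\lambda(v_*-v_1)+(1-s)\Delta(0).$$

Choose $\gamma$ with $s\bar\lambda(v_*-v_1)<\gamma<G(sv_1)$. Fix $T$ so large that $p(T,\boldsymbol\ell)\ge2e^{\gamma T}$ whenever $|\boldsymbol\ell-sv_1T\mathbf n|\le1$. By (9), there is a $\delta>0$ such that, for these $\boldsymbol\ell$,

$$\Phi_T(af)\ge a\,e^{\gamma T}f_{\boldsymbol\ell}\qquad\text{for }0<a\le\delta. \tag{32}$$

Given a large final rapidity $\xi$, start from the point $\mathbf b_0=s(v_*-v_1)\xi\,\mathbf n$. There are two cases.

- If $v_1<v_*$, then $\bar\lambda=\mu$. Condition (B) gives $\Gamma_0\ge a_0f_{\mathbf b_0}$, with $a_0=ce^{-\gamma'\xi}$ and $\gamma'<\gamma$.
- If $v_1=v_*$, then $\mathbf b_0=0$. Positivity and (9) give the same bound at rapidity $1$, with a constant $a_0$.

After $k$ applications of (32),

$$\Gamma\ge\min(\delta,a_0e^{k\gamma T})\,f_{\boldsymbol\ell}\qquad\text{for all }|\boldsymbol\ell-\mathbf b_0-ksv_1T\mathbf n|\le k.$$

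Stop when the remaining rapidity $\tau$ lies in $[T_0,T_0+T)$, with $T_0$ fixed. For large $\xi$ the minimum equals $\delta$. Thus $\Gamma\ge\delta\chi(r)$ in a disc of radius $k-O(1)$ centered at $sv_*\xi\,\mathbf n$.

Over the remaining rapidity, compare with the uniform solution of Sec. 5. Use (8) with $W=Ce^{-k/2}e^{C\tau}m\bar E_1$, the origin being moved to the center of this disc. At the center we get $\Gamma\ge\Phi_\tau(\delta\chi)-o(1)$. By (22), this is as close to one as we wish when $T_0$ is large. Combining with (30), we find for every fixed $\mathbf r\ne0$

$$\Gamma(\xi,\mathbf r,\mathbf b=\xi\mathbf v)\to\begin{cases}1,&v<v_*,\\0,&v>v_*.\end{cases} \tag{33}$$

Eq. (30) and $\Gamma\le1$ allow us to integrate this limit. We obtain $\sigma\simeq2\pi v_*^2\xi^2$, $\sigma_{el}\simeq\pi v_*^2\xi^2$ and $B\simeq v_*^2\xi^2/4$, which proves Eq. (2).

The limit $\sigma=8\pi B$ of Ref. [4] is therefore reached. However, the slope generated by the equation grows as $\xi^2$, so a slope linear in $\xi$ misses one power of $\xi$ in the cross section.

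For a long tail, $\mu<\lambda_*$, the velocity is $\Delta(\mu)/\mu$. This has the form proposed in Ref. [6], with the intercept replaced by the trajectory at $t=\mu^2$. For a short tail, $\mu\ge\lambda_*$, the velocity does not depend on the target. It would equal the value $2\sqrt{\alpha'\Delta(0)}$ of Refs. [10,11] for a linear trajectory. The true trajectory is not linear, since by (26) it diverges at $t=4/R_c^2$.

There is also a lower bound valid for every target. Define $\lambda_0<2/R_c$ by $\phi(\lambda_0)=\Delta(0)$. Since $\Delta\ge\max(\Delta(0),\phi)$ and $\phi/\lambda$ increases,

$$v_*\ge\frac{\Delta(0)}{\lambda_0}>\frac12\,\Delta(0)R_c. \tag{34}$$

The disc thus always expands faster than the estimate built from the forward intercept and the two-gluon range.

**8. Summary.**

We have derived both asymptotic limits of the screened non-linear BFKL equation with running coupling, with no ansatz for the evolving profile. At fixed $x$, the relative fusion correction to $\sigma$ and to $F_2$ is $\kappa_*\ln(x_0/x)/\ln\ln Q^2$. The coefficient is given by Eq. (1) and is proportional to $R_c^2/8B$ for a Gaussian input. At fixed dipole size, the cross section has the Froissart form (2), with a coefficient independent of that size and fixed by the linear trajectory at positive $t$.

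These are statements about the mean-field equation (3), which omits Pomeron loops. The two limits are taken separately, and their rates of approach are not estimated. In particular, $\ln\ln Q^2$ is not large at HERA, so Eq. (17) is not a numerical prediction there. The trajectory is defined by (23) and bounded below by (26), but we have not obtained it in closed form.
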